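\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\Mod}{\mathfrak M}\newcommand{\FC}{\mathcal{FC}}
\newcommand{\cA}{\mathcal A}\newcommand{\cJ}{\mathcal J}\newcommand{\cH}{\mathcal H}
\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\Res}{\mathrm{Res}}\newcommand{\ep}{\epsilon}
\newcommand{\su}{\mathsf u}\newcommand{\sv}{\mathsf v}
\newcommand{\fp}{\mathfrak p}\newcommand{\fd}{\mathfrak d}\newcommand{\fh}{\mathfrak h}

\begin{document}
\title[Formal cell-zeta values are motivic]{The formal cell-zeta algebra is the algebra of motivic multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

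\begin{abstract}
Brown, Carr and Schneps defined the formal cell-zeta algebra by imposing dihedral and product map relations on convergent integrals over the cells of $\Mod_{0,n}(\mathbb R)$. They showed that insertion forms generate it, and conjectured that these relations imply all motivic relations. We prove this conjecture. The main step is to deduce from the convergent relations alone that the logarithm of a cross-ratio is symmetric modulo products. This yields a reduction to multiple zeta values and the pentagon equation, and the recently proved Deligne--Drinfeld conjecture completes the argument.
\end{abstract}
\maketitle

\noindent Mathematics Subject Classification 2020: 11M32, 14H10

\section{Introduction}

A multiple zeta value
$$\zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r}k_1^{-n_1}\cdots k_r^{-n_r},\qquad n_r\ge2,$$
of weight $\ell=n_1+\cdots+n_r$ is, up to sign, the iterated integral over $0<t_1<\cdots<t_\ell<1$ of a word in $e_0=dt/t$ and $e_1=dt/(t-1)$. This simplex is a cell of $\Mod_{0,\ell+3}(\mathbb R)$. Integrating any convergent logarithmic form over it gives a \emph{cell-zeta value}.

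Brown, Carr and Schneps \cite{BCS} found a basis of the convergent forms, the insertion forms. These generate the formal cell-zeta algebra $\FC$, whose only relations come from the dihedral symmetries of the cell and from product maps between moduli spaces. As real numbers, cell-zeta values are rational combinations of multiple zeta values \cite{Br1}. The proof of this uses Stokes' formula, which is not among the relations of $\FC$. Two questions therefore remained:
\begin{enumerate}
\item Do the multiple zeta values span $\FC$?
\item Do the dihedral and product map relations imply every motivic relation?
\end{enumerate}
A positive answer was conjectured in \cite{BCS}, and the predicted dimensions were checked by computer up to weight $6$. We answer both questions in all weights.

The closest earlier results use additional or different relations. Markarian \cite{Ma} added a family of relations coming from the Klein four-group, and deduced the stuffle product. Alm \cite{Al} showed that the Stokes relations on Brown's moduli spaces define the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$, up to two classes. Here no relation is added to those of \cite{BCS}.

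\subsection{Main results}

\subsubsection{The formal cell-zeta algebra} Let $\cH$ be the algebra of motivic multiple zeta values, and $\mathcal M(\Z)$ the algebra of framed mixed Tate motives over $\Z$. Let $\zeta_2$ be the generator of $\FC$ in weight $2$. Our main result is theorem \ref{main}.

\medskip\noindent{\bf Theorem.} {\it The natural map $\FC\to\cH$ is an isomorphism. In particular $\FC$ is a polynomial algebra, it is free over $\Q[\zeta_2]$, the quotient $\FC/\zeta_2\FC$ is $\mathcal M(\Z)$, and
$$\sum_{\ell\ge0}\dim\FC_\ell\;t^\ell=\frac1{1-t^2-t^3}\,.$$}

This proves Conjectures 1.2 and 1.3 of \cite{BCS}. It also replaces the insertion forms by an explicit set of algebraically independent generators.

\subsubsection{Reciprocity relations} The logarithm of a cross-ratio is $\int_I\int_J dx\,dy/(x-y)^2$, so it can be written as an integral over either of the arcs $I$, $J$. The resulting identities between cell-zeta values will be called \emph{reciprocity relations}. They include the simplest of Markarian's relations. They are not product map relations, because there is no convergent form of weight one. Theorem \ref{rec} shows that they nevertheless hold in $\FC$ modulo products.

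\subsubsection{Words and the pentagon equation} Reciprocity allows us to reduce every convergent form to words in $e_0,e_1$. Comparing two such reductions gives the pentagon equation (propositions \ref{span} and \ref{pent}).

\medskip\noindent{\bf Theorem.} {\it In each weight $\ell\ge7$, the dual of the space of indecomposables of $\FC$ embeds into $\mathfrak{grt}_1$.}

\medskip
In \S2 we fix notation and state the reciprocity relations. In \S3 we prove two tools, one for removing poles and one for reducing forms to words. Reciprocity is proved in \S4, and the two theorems above in \S5.

\subsection{Relation to mixed Tate motives and conjectures}
To pass from the second theorem to the first we quote the following results. Let $\mathfrak L$ be the free Lie algebra with one generator in each odd weight $\ge3$.
\begin{itemize}
\item[(Q1)] $\cH$ is the algebra of effective real motivic periods of mixed Tate motives over $\Z$. It is the polynomial algebra on the $\zeta^{\mathfrak m}(n_1,\ldots,n_r)$ whose index is a Lyndon word in the alphabet $3<2$. Moreover $\cH/\zeta^{\mathfrak m}(2)\cH=\mathcal M(\Z)$ is the graded dual of $U\mathfrak L$ \cite{DG,Br2}.
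\item[(Q2)] The cohomology $H^\ell(\Mod^\delta_{0,\ell+3},B)$ of Brown's moduli space relative to its boundary is a mixed Tate motive over $\Z$ \cite{GM}. Framed by the cell and by a convergent word, it has the same class in $\mathcal M(\Z)$ as the motivic iterated integral of that word \cite[\S\S2--3]{Go}.
\item[(Q3)] A Lie polynomial of degree $\ell\ge3$ satisfying the $5$-cycle relation \eqref{five} lies in $\mathfrak{grt}_1$ \cite[Theorem 3]{Fu1}. The weight $\ell$ part of $\mathfrak{grt}_1$ has dimension $\dim\mathfrak L_\ell$. This is the Deligne--Drinfeld conjecture, proved in \cite{OA}; see also \cite{Wi,Hi}.
\item[(Q4)] $\dim\FC_\ell=\dim\cH_\ell$ for $\ell\le6$, by the computer calculation of \cite[\S4.4]{BCS}.
\end{itemize}
Conjecture 1.4 of \cite{BCS} says that $\FC$ is isomorphic to the formal double shuffle algebra $\mathcal{FZ}$. Our theorem gives a surjection $\mathcal{FZ}\to\cH\simeq\FC$. That conjecture is thus equivalent to the completeness of the double shuffle relations for $\cH$, which we do not address.

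\section{Forms on polygons and product maps}

\subsection{Trees and residues}
A \emph{polygon} is a finite set $S$ of points in cyclic order on $\mathbb P^1(\mathbb R)$. We draw the points as sides, so that the vertices are the \emph{gaps} between consecutive points. An \emph{arc} $(x,y)$ is a union of consecutive gaps. A \emph{chord} joins two non-adjacent gaps and cuts $S$ into two \emph{blocks}. It \emph{separates} two arcs if they lie, with their endpoints, in different blocks. A \emph{dissection} is a set of non-crossing chords, and it cuts $S$ into \emph{pieces}. An \emph{ear} of a dissection is a gap whose two endpoints form a block.

Put $r_{xy}=1/(y-x)$ and $\theta_{xy}(t)=r_{tx}-r_{ty}$, and write $\theta_J$ for $\theta_{xy}$ if $J=(x,y)$. Partial fractions read
$$r_{tx}r_{ty}=r_{xy}\,\theta_{xy}(t).$$
The logarithmic top forms on $\Mod_{0,S}$, simply called \emph{forms on $S$}, are spanned by the cell-functions $r_{s_1s_2}\cdots r_{s_ns_1}$. The linear relations between cell-functions are the shuffles with respect to one element \cite[Proposition 4.1]{BCS}.

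Put one point at $\infty$ and let $U$ be the ordered set of the others. The forms are then spanned by \emph{trees}, that is, products $\prod r_{xy}$ over the edges of a spanning tree of $U$. Chords correspond to intervals $D\subsetneq U$ with $|D|\ge2$. The residue of a tree along $D$ is zero unless $D$ is connected in the tree. In that case it is the tensor product of the induced trees on $D$ and $U/D$. A \emph{pole} always means a chord with non-zero residue, and a form is \emph{convergent} if it has no poles. There is no non-zero convergent form on a square.

\begin{defn}
A form is \emph{null} if its iterated residue at every triangulation is zero. For a triangulation $F$, put $\eta_F=\prod r_{\min D,\max D}$, where $D$ runs over $U$ and the intervals of $F$. This form is positive on the cell. We normalise the residue at $F$ so that it equals $1$ on $\eta_F$.
\end{defn}

We calculate with linear combinations of pairs $(S,\omega)$, where $|S|=\ell+3$, modulo relabelling and the reflection $x\mapsto-x$. These identifications are the dihedral relations. Let $\cA_\ell$ be the subspace spanned by the convergent pairs.

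\subsection{Relative forms and multiplication}
A \emph{relative form} over $S$ is a combination of symbols $\kappa=\int f$. Here $f$ is a product of $r_{xy}$ over a forest on some new variables, rooted in $U$. The integral sign is formal: it records a condition on the order of the variables and the points of $S$. For a form $\eta$ on $S$, let $\eta\kappa$ be the sum of the pairs with form $\eta f$ over all cyclic orders satisfying the condition. Relative forms can be multiplied, and pulled back to larger polygons.

\begin{itemize}
\item[(R1)] A pole of $\eta\kappa$ either lies over a pole of $\eta$, or has a block containing at most one point of $S$. We call $\kappa$ convergent if the second case never occurs. If $\eta$ is null, so is $\eta\kappa$.
\item[(R2)] A \emph{three-point form} $\kappa(T)$ is a convergent relative form of positive weight over a triple $T\subset S$. The poles of $\eta\kappa(T)$ are poles of $\eta$ with a block $D$ that contains no variable and at most one point of $T$. The residue is $\Res_D\eta\cdot\kappa(T_D)$, where $T_D$ is obtained from $T$ by replacing its point in $D$, if any, by the chord.
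\item[(R3)] A form on $S\cup\{t\}$, with $t$ in the gap $i$, is uniquely $\sum_{j\ne i}\eta_j\theta_j(t)$. It is convergent if and only if $\eta_j=0$ for $j$ adjacent to $i$, and every pole of each other $\eta_j$ separates $i$ from $j$. For $j$ not adjacent to $i$, the poles of $\eta\theta_j(t)$ lie over those poles of $\eta$ which do not separate $i$ from $j$. Its residues at triangulations are those of $\eta$ at the triangulations containing the chord $ij$, this chord being widened to a triangle with side $t$.
\end{itemize}
All three follow from the residue rule for trees. For (R3), note that along a chord $\theta_j(t)$ vanishes when $t$ and $j$ lie in different blocks, while the other $\theta_j$ remain independent.

A product map relation says that, for convergent $\eta$, the element $\eta\kappa(T)$ is the product of the classes of $\eta$ and $\kappa$. These relations define $\FC$ as a quotient of $\Q\oplus\bigoplus_{\ell\ge2}\cA_\ell$. Let $\cJ_\ell\subset\cA_\ell$ be the span of all $\eta\kappa(T)$ with $\eta$ convergent of positive weight. Then $\cA_\ell/\cJ_\ell$ is the space of indecomposables of $\FC$ in weight $\ell$. We write $\equiv$ for congruence modulo $\cJ_\ell$.

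\subsection{Logarithms and $\zeta(2)$}
For non-overlapping arcs $I,J$, put
$$\ep(I,J)=\int_{x\in I}\theta_J(x)-\int_{x\in J}\theta_I(x).$$
This is additive in each arc. If $b,s,c$ are consecutive points and $\rho=\rho(s)$ is a form, relabelling gives
$$E_s\rho:=\rho\,\ep(bs,sc)=\rho(y)\theta_{yc}(x)-\rho(x)\theta_{bx}(y),\qquad b<x<y<c.$$
Neither term has a pole on a chord ending at the gap $(x,y)$, and their residues along $\{x,y\}$ cancel. So $E_s\rho$ is null, and its poles are those of $\rho$. The form $\rho^+=\rho(x)\theta_{bx}(y)$ has the one further pole $\{x,y\}$, with residue $\rho$. For a relative form $\kappa(s)$ we have
\begin{equation}\label{leib}
\rho\,\kappa(s)\,\ep(bs,sc)=(E_s\rho)\,\kappa(y)+\rho^+\bigl(\kappa(y)-\kappa(x)\bigr).
\end{equation}

For $b,c,q$ in cyclic order, the three-point form
$$C(b,c;q)=\int_{b<x<y<c}\theta_{cq}(x)\theta_{qb}(y)$$
has integral $\zeta(2)$. It is read as zero if two of the points coincide. For a gap $j=(q,q')$ outside $(b,c)$, partial fractions give
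\begin{equation}\label{C1}
C(b,c;j):=C(b,c;q')-C(b,c;q)=\int_{b<t<c}\theta_j(t)\,\ep(bt,tc).
\end{equation}
If $g=(b,b')$ and $g'=(c',c)$ are distinct gaps, it follows that
\begin{equation}\label{C3}
\begin{split}
C(g,g';j)&:=C(b,c;j)-C(b',c;j)-C(b,c';j)+C(b',c';j)\\
&\phantom{:}=\int_{b<t<c}\theta_j(t)\,\ep(\mathrm{first},\mathrm{last}),
\end{split}
\end{equation}
where first and last are the extreme gaps of $(b,c)$ after $t$ has been inserted.

\begin{thm}[Reciprocity]\label{rec}
Let $\ell\ge7$, let $\omega$ be a form on a polygon with $\ell+2$ points, and let $g\ne g'$ be gaps. If every pole of $\omega$ separates $g$ from $g'$, then $\omega\,\ep(g,g')\equiv0$.
\end{thm}

By (R3) and the properties of $E_s$, the element $\omega\,\ep(g,g')$ is convergent. Its \emph{level} is the number of points between $g$ and $g'$, counted on the shorter side.

\section{Polygons and convergence}

\subsection{Removing poles}
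We filter forms by their residues along dissections, as in the freeness theorems of \cite{ST,AP,DV}.

\begin{lem}\label{lift}
Let $F$ be a dissection with a convergent form $\omega_V$ on each piece $V$.
\begin{enumerate}
\item[(i)] There is a form whose poles lie in $F$ and whose residue at $F$ is $\bigotimes\omega_V$.
\item[(ii)] Let $V$ have at least five sides, and suppose that three of them are chosen which include all its chords. Let $S_1$ be obtained from $S$ by deleting the other sides of $V$. Then there are a form $\eta_1$ on $S_1$ with poles in $F$, and a three-point form $\kappa$, with the following property. One term of $\eta_1\kappa$ is a form as in (i), and the poles of each other term form a proper subset of $F$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Each $\omega_V$ is a combination of trees on the maximal sub-blocks and remaining points of an interval. Represent each sub-block by one of its points, choosing the extreme points of the interval for the first and last ones, and multiply the $\omega_V$. A pole $D$ of the product meets each set of representatives in at most one point or contains it. Take a maximal interval whose representatives lie in $D$. Then $D$ contains this interval, and equals it because $D$ is connected.

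(ii) Apply (i) with $V$ replaced by a triangle. Let $\kappa$ be $\omega_V$, viewed over representatives of the three sides. By (R2), a term of $\eta_1\kappa$ loses every block which a variable enters, and there is just one term in which no block is entered.
\end{proof}

In particular, any form is a null form plus a combination of the $\eta_F$ at which it has a residue, and this decomposition introduces no new poles.

\begin{defn}
A sum $\sum_T\eta_TC(T)$ is \emph{balanced} if $\sum_T\Res_D\eta_T\otimes[T_D]=0$ for every chord $D$, the ordered triples $[T_D]$ being treated as independent symbols.
\end{defn}

Balanced sums are convergent by (R2). For example, $\eta\,C(g,g';j)$ is balanced if every pole of $\eta$ separates two of $g,g',j$. Similarly $\eta\,C(b,c;j)$ is balanced if every pole separates $(b,c)$ from $j$.

\begin{lem}\label{null}
A balanced sum $\sum\eta_TC(T)$ with all $\eta_T$ null lies in $\cJ_\ell$.
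\end{lem}
\begin{proof}
Let $F$ be a dissection with the largest number of chords at which some $\eta_T$ has a residue. We use induction on this number, the case $F=\emptyset$ being the definition of $\cJ_\ell$. The residue at $F$ is a sum of terms $\bigotimes\omega_V\otimes\mu$. Here the $\omega_V$ are convergent, and $\mu$ is a combination of triples with $\mu_D=0$ for all $D\in F$. Since $F$ is not a triangulation, some piece $V$ has at least five sides.

Each point of $S$ \emph{occupies} one side of $V$: it is that side, or lies behind it. Suppose that $\mu$ occupies at most three sides, including all chords of $V$. Then subtracting the product $(\eta_1C(\mu))\kappa$ given by lemma \ref{lift}(ii) removes the term, at the cost of balanced null sums with fewer chords.

It remains to split $\mu$ into such parts. Sort the triples into classes: those occupying three given sides, and those with at least two points behind a given chord $e$ of $V$. The maps $T\mapsto T_D$ keep the classes apart, so we may assume that $\mu$ lies in one class. Let $e'$ be a chord of $V$, different from $e$ in the second case. A triple avoiding $e'$ is identified with no other triple by $T\mapsto T_{e'}$, so every triple in $\mu$ occupies $e'$. This settles all cases except the one where $e$ is the only chord of $V$.

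In that case let $\mu_s$ be the part of $\mu$ involving a point $s$ of $V$. Let $\mu'_s$ be obtained from it by replacing $s$ with a fixed point $s_0$ of $V$. Each $\mu_s-\mu_s'$ is killed by all the maps $T\mapsto T_D$ and occupies at most three sides. The rest of $\mu$ occupies at most two.
\end{proof}

\subsection{Reduction to words}
The next result is a formal substitute for the fibrewise integration of \cite{Br1}. Let $U=O\sqcup P$, where $P=\{t_1<\cdots<t_k\}$ is a final segment and $O$ has last point $a$. We consider two cases. In case (A) no pole is \emph{permitted}. In case (B) the permitted poles are the intervals which meet $O$ and contain some, but not all, of $P$.

\begin{prop}\label{calc}
A form $\omega$ with only permitted poles is a sum of elements of the following kinds.
\begin{enumerate}
\item[(a)] A combination of trees with no edge inside $P$, with only permitted poles.
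\item[(b)] Elements $\omega'\ep(g,g')$, where $\omega'$ has one point fewer in $P$, and $g,g'$ are gaps between $a$ and $t_k$. Every pole of $\omega'$ is permitted or separates $g$ from $g'$.
\item[(c)] Elements $\omega'\kappa(d,z,\infty)$, where $\omega'$ has only permitted poles and $(d,z)$ is a gap. Here $\kappa=\int\xi\,r_{xz}$ is a three-point form with variables in $(d,z)$, and $\xi$ involves neither $x$ nor $z$. In case (B), $d$ and $z$ lie in $P$.
\end{enumerate}
Suppose, in case (A), that $O=\{q,a\}$ and that $\omega$ is $r_{qt_k}r_{at_k}$ times a relative form over $\{q,a,t_k,\infty\}$. Then every $\omega'$ has this shape too.
\end{prop}
\begin{proof}
{\it Step 1. Types.} We use the basis obtained by multiplying a basis of forms on $O\cup\{\infty\}$ by $\prod_{t\in P}r_{t,\pi(t)}$, where the parent $\pi(t)$ lies in $O$ or later in $P$. Let $R_z$ consist of $z$ and its descendants.

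For a basis element with an edge inside $P$, let $z_1$ be the last point of $P$ having a child. Let $z_{n+1}$ be the last point of the first maximal interval contained in $R_{z_n}$. Stop at the first $z_m$ for which $R_{z_m}$ is an interval. The \emph{type} is $(z_1;R_{z_1},\ldots,R_{z_m})$. Order types lexicographically. An earlier $z_1$ is lower. A set is lower if it is smaller, or has the same size and a larger sum of positions.

Suppose that a connected interval contains points both inside and outside $R_{z_n}$. Then it contains $z_n$ and its parent. If $n>1$, it contains the right neighbour of $z_n$, which is outside $R_{z_{n-1}}$. By induction it contains $[a,z_1]$. It follows that the type of a tree can be recovered from its residue along any connected interval. So each type component of $\omega$ has only permitted poles. It suffices to express such a component through (b), (c) and lower types, counting (a) as lowest.

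{\it Step 2. Moving a leaf.} The interval $R_{z_m}$ is a single point $x$, since otherwise it would be a pole. Put $z=z_{m-1}$ and $R=R_z$. Then $x$ is a leaf with parent in $R$. It lies in a gap $g=(x_-,x_+)$ of $U\setminus x$, and $x_+\notin R$. Write
$$\omega=\sum_j\eta_j\theta_j(x)+\eta\,r_{xz},$$
where $j$ runs over the gaps between $g$ and $z$. As in (R3), the non-permitted poles of $\eta_j$ separate $g$ from $j$. Those of $\eta$ are intervals containing $g$ but not $z$.

Subtracting $\eta_j\ep(g,j)$ moves $x$ to the right and attaches it to $x_-$ or $x_+$. One of $R_{z_1},\ldots,R_{z_{m-1}}$ changes, and the first to change either loses a point or has a point moved to the right. So the type is lowered.

Let $y$ be the last point before $z$ which is not in $R$. In the same way
$$\eta\,r_{xz}+\eta\,\ep(g,yz)=\eta\,r_{xy}-\eta\int_{y<x<z}\theta_g(x)$$
has lower type. The element $\eta\,\ep(g,yz)$ is a sum of terms (b), unless $\eta$ has a non-permitted pole $D$ containing $y$.

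{\it Step 3. The remaining poles.} Such a $D$ is connected and contains $x_+$ but not $z$, so it is disjoint from $R$. Hence $D=[d,y]$, and $R\setminus x$ is the interval following $y$. This interval is not a pole of $\eta$, so $R=\{x,z\}$.

Take $D$ maximal and write $\Res_D\eta=\sum\xi\otimes\omega'$, representing $D$ by $d$ in $\omega'$. Every pole of $\xi$ contains $g$, so $\int\xi\,r_{xz}$ is convergent. By maximality, $\omega'$ has only permitted poles. Thus $\sum\omega'\xi\,r_{xz}$ is a sum of terms (c). It has the same type as $\omega$, and subtracting it leaves only smaller poles $[d',y]$. After finitely many steps, Step 2 applies.

For the last assertion, $r_{qt_k}r_{at_k}$ has no pole at $q=a$. So $d\ne q$, and no step alters this factor.
\end{proof}

\section{The reciprocity relations}

We prove theorem \ref{rec} by induction on the level $k$. Let $t_1<\cdots<t_k$ lie in the gap $i=(a,p)$ of a polygon $S$, and cut it into \emph{inner} gaps $g_0,\ldots,g_k$. Number the other gaps of $S$ by $1,\ldots,N$, going from $p$ to $a$. We may assume $k\le|S|$, so that $|S|\ge5$. Unless stated otherwise, $p=\infty$.

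Let $h_k(\omega)$ be the class of $\omega\,\ep(g_0,g_k)$ in $\cA_\ell/\cJ_\ell$. It is defined when $\omega$ has only permitted poles in the sense of case (B), and we must show that it vanishes. The reflection changes its sign.

A triangulation of $S$ whose only ears are $i$ and $z=(y_0,y_1)$ is a chain of intervals shrinking from $S\setminus\{a,p\}$ to $\{y_0,y_1\}$. We record it by a string $\sigma$, writing $\su$ when the right end is removed and $\sv$ when the left end is removed. The reflection exchanges $\su$ and $\sv$.

\subsection{Level one}
By (R3) and \eqref{C1}, $h_1(\sum\eta_j\theta_j)$ is the class of the balanced sum $\sum\eta_jC(a,p;j)$. By lemma \ref{null}, it is enough to show that $\alpha(\sigma)=h_1(\eta_\sigma\theta_z)$ vanishes for all strings of length $\ell-3$.

Let $\sigma$ have length $\ell-5$, let $b$ be the left neighbour of $y_0$, and let $e\in\{0,1\}$. Since $\eta_\sigma\theta_z(t)$ is convergent, \eqref{leib} and lemma \ref{null} give
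$$h_1\bigl(\eta_\sigma\theta_z(t)\,C(b,y_e;t)\bigr)=0.$$
If $x<y$ are the variables of $C$, then
$$r_{y_0y_1}\theta_z(t)\,C(b,y_e;t)=-\int r_{ty_{1-e}}\,r_{xt}\,r_{xy_e}\,(r_{yt}-r_{yb}).$$
Expand this in the $\theta_j(t)$. In every resulting tree, $x$ lies on the path from $y_0$ to $y_1$. So only triangulations in which $x,y,y_0,y_1$ form a block contribute, and the term $r_{yb}$ drops out. Number these four points $1,2,3,4$ in order.

For $e=0$ the integrand is $-r_{13}r_{t1}r_{t2}r_{t4}$, which contributes only $\sigma\su\su$. For $e=1$ it is $-r_{x4}r_{t1}r_{t2}r_{t3}$, and
\begin{equation}\label{pf}
r_{t1}r_{t2}r_{t3}=r_{12}r_{13}\,\theta_{12}(t)-r_{13}r_{23}\,\theta_{23}(t).
\end{equation}
Up to a common sign, the positions $y_0=3,2,1$ contribute respectively
\begin{equation}\label{three}
\sigma(\su\su-\su\sv),\qquad\sigma(\su\su-\su\sv),\qquad\sigma(\su\su-\su\sv-\sv\su).
\end{equation}
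Thus $\alpha(\sigma\su\su)=0$ and $3\alpha(\sigma\su\sv)+\alpha(\sigma\sv\su)=0$. These equations and their reflections give $\alpha=0$.

\subsection{Words, shuffles and ears}
A word $w=j_1\cdots j_k$ in the letters $1,\ldots,N$ stands for $\prod\theta_{j_m}(t_m)$. The residue rule gives the poles of $\eta w$.
\begin{itemize}
\item[(P1)] No pole joins two inner gaps.
\item[(P2)] A pole $(l,l')$ is a pole of $\eta$ with no letter strictly between $l$ and $l'$.
\item[(P3)] A pole $(g_m,l)$ requires $j_1,\ldots,j_m\ge l\ge j_{m+1},\ldots,j_k$. It also requires that $l\in\{1,N\}$ or that $(i,l)$ be a pole of $\eta$.
\end{itemize}
Distinct words have independent non-zero residues. Hence $\sum\eta_ww$ has only permitted poles if and only if each non-zero term is \emph{admissible}: $w\ne1^k,N^k$, and every pole of $\eta_w$ separates two of $i,j_1,\ldots,j_k$. For $\eta_F$, this says that every ear of $F$ other than $i$ is a letter of $w$.

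Call an ear \emph{remote} if it is not $i$, $1$ or $N$. The only triangulation without a remote ear is the \emph{fan}, all of whose chords end at $i$. By (P1) and (P3), $\eta_Fw$ is null if $w$ contains a remote ear or has an ascent $j_m<j_{m+1}$.

We shall use two rules repeatedly.
\begin{itemize}
\item[(S)] Let $\eta\,jw'$ be admissible. By \eqref{C3}, $h_k(\eta\,(j\sha w'))$ is the class of $\eta w'\,C(g_0,g_{k-1};j)$, which is balanced by (P1)--(P3). So it vanishes if $\eta w'$ is null.
\item[(E)] Suppose that $h_k(\eta w)=0$ is known for null $\eta$. Let $(x,y)$ be a remote ear of $F$, and contract it to a point $s$ to obtain $F'$. If $\eta_{F'}w(s)$ is a sum of admissible terms, then $h_k\bigl(\eta_F(w(y)-w(x))\bigr)=0$.
\end{itemize}
Rule (E) is \eqref{leib} with $\kappa(s)=w(s)\ep(g_0,g_k)$. The left side has level one, and $E_s\eta_{F'}$ and $\eta_{F'}^+-\eta_F$ are null. Note that the ears of $F'$ are other ears of $F$, together with at most one gap adjacent to $s$.

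\begin{lem}\label{ear}
Let the ears of a triangulation $F$ lie among $g,g',j$, and let one of them be adjacent to neither of the other two gaps. If this ear is $j$, then $\eta_FC(g,g';j)\equiv0$. If it is $g$ or $g'$, the same holds provided theorem \ref{rec} is known for convergent $\omega$ in levels $\le3$.
\end{lem}
\begin{proof}
Contract the ear to $s$. In the triple difference, replace it by a gap adjacent to $s$, chosen to be an ear of $F'$ if possible. Call the result $\kappa(s)$. Then $\eta_{F'}\kappa(s)$ is convergent. By lemma \ref{null}, the right side of \eqref{leib} is $\equiv\pm\eta_FC(g,g';j)$. The left side is a sum of reciprocity relations of level $\le3$, since $\kappa$ has two variables. If the ear is $j$, these variables are never next to $s$, so the level is one.
\end{proof}

\subsection{Level two}
For any arc $(a,p)$, not necessarily a gap, put
$$H(\theta,\theta')=\int_{a<t_1<t_2<p}\theta(t_1)\theta'(t_2)\,\ep(at_1,t_2p).$$

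\medskip\noindent{\it Step 1. Convergent coefficients.} Write $\kappa\sim0$ if $\eta\kappa$ is a sum of products for every convergent $\eta$ of positive weight, on any larger polygon. Such $\kappa$ form an ideal of the convergent relative forms, containing the three-point forms.

Take $a=0$ and $p=\infty$. For a point $q$, write also $q=\theta_{pq}$ and $\bar q=\theta_{qa}$, measured in units of $dt/t$. Subscripts refer to variables $x_1<x_2<x_3$ in $(a,p)$, and $\varrho=x_1/(x_3-x_1)$. Then $q+\bar q=1$ and $\varrho(q_3-q_1)=q_1\bar q_3$. The integrands of
$$\int b(t)C(t,p;q),\qquad\int b(t)C(a,t;q),\qquad H(b,q)$$
are $b_1q_2(\bar q_3+\varrho)$, $(q_1+\varrho)\bar q_2b_3$ and $\varrho(b_2q_3-b_1q_2)$. Writing $[w]$ for the formal iterated integral of $w$, we obtain
\begin{equation}\label{id1}
\int b(t)\bigl(C(a,t;q)-C(a,p;q)+C(t,p;q)-C(t,p;a)\bigr)=[b\bar q\bar b-qb\bar q],
\end{equation}
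\begin{multline}\label{id2}
\int\Bigl(b(t)C(t,p;q)+q(t)\bigl(C(a,t;b)-C(a,p;b)-C(t,p;a)\bigr)\Bigr)\\
=[bq\bar q-bq\bar b-qb\bar b+q(q+\bar q)\bar q]-H(b,q).
\end{multline}
If $b,q$ lie outside $[a,p]$, the left sides are balanced at their only pole $t=p$. So they are $\sim0$ by lemma \ref{null}.

Let $a,p,b,q$ be in cyclic order. They bound arcs $A_n$, $n\in\Z/4$, with $A_1=(a,p)$. In this step $[w]_n$ denotes an integral over $A_n$, in which the letters $1,2,3$ stand for $\theta_{A_{n+1}},\theta_{A_{n+2}},\theta_{A_{n+3}}$. On each arc put
$$X=[2],\quad Y=[12],\quad Z=[122],\quad P=[112],\quad Q=[233],\quad\Delta=Q-P.$$
Convergent words in $1$ and $2+3$ are three-point forms, and so are convergent words in $1+2$ and $3$. Combined with \eqref{id1} and $[2]\,[1(2+3)]\sim0$, this gives
$$[23]\sim Y,\qquad[113]\sim-P,\qquad[133]\sim-Q,\qquad[223]\sim Z,$$
$$[123+132]\sim Q-Z,\qquad[123+213]\sim P-Z,\qquad[212+213]\sim-Q-Z.$$
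So \eqref{id2} becomes
$$H(b,q)\sim-[2\cdot112+113+122+212+213]_1\sim\Delta_1.$$
The three-point words of lengths $2$ and $3$ on $A_n\cup A_{n+1}$ give
\begin{align*}
Y_n+X_nX_{n+1}+Y_{n+1}&\sim0,\\
Z_n+\tfrac12X_n^2X_{n+1}+X_nY_{n+1}+P_{n+1}&\sim0,\\
Q_n+Y_nX_{n+1}+\tfrac12X_nX_{n+1}^2+Z_{n+1}&\sim0.
\end{align*}
Hence $\Delta_n\sim Z_{n-1}-Z_{n+1}-\frac12(X_{n-1}-X_{n+1})(Y_{n-1}+Y_{n+1})$, and therefore $\Delta_{n+2}\sim-\Delta_n$.

Now apply \eqref{id1} to the arc $A_1\cup A_2$, taking for $b$ the common point of $A_1$ and $A_2$. The left side becomes balanced once we subtract $[3]_2-[1]_1$ times the value of its bracket at $t=b$. The result is a polynomial in the divergent integrals $[1]_1$ and $[3]_2$, with convergent coefficients. It is convergent, so it equals its constant term. Thus
\begin{align*}
0&\sim[213-132+2\cdot113-133]_1-Y_1X_2-X_1[12+22-23]_2\\
&\qquad+[2\cdot233-112-122-123-132-223]_2\\
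&\sim-P_1-Y_1X_2-\tfrac12X_1X_2^2-Z_2+Q_2-P_2\ \sim\ \Delta_1+\Delta_2.
\end{align*}
By rotation $\Delta_2+\Delta_3\sim0$ as well. Since $\Delta_3\sim-\Delta_1$, we get $H(b,q)\sim0$. This also holds if $b=q$ or $q=a$, since $H(b,q)$ is then a three-point form.

\medskip\noindent{\it Step 2. Null coefficients.} Let $I=(a,p),J,J'$ be non-overlapping arcs in this cyclic order. Let $\eta$ be null, and let each of its poles separate two of the three arcs. We claim that $\eta\,H(\theta_J,\theta_{J'})\equiv0$.

We use the induction of lemma \ref{null}, starting from Step 1. We may assume that $J,J'$ are gaps, and that $\eta$ is given by lemma \ref{lift}(i) for a dissection $F\ne\emptyset$. Choose a piece $V$ with at least five sides. Call an arc \emph{hidden} if it lies behind one side of $V$. Every chord of $V$ hides one of $I,J,J'$. If the six endpoints occupy at most three sides, lemma \ref{lift}(ii) applies. Otherwise, up to reflection, one of the following holds.

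(1) {\it $J$ is hidden behind a side occupied by none of the other four endpoints.} The chords behind that side are nested around $J$, and all other chords separate $I$ from $J'$. If the innermost piece has at least five sides, use it in place of $V$. If not, $J=(x,y)$ is an ear. Contract it to $s$, so that $\eta=\rho^+$ up to terms with fewer chords. Let $s'$ be another point of the next nested block, or let $s'=p$ if there is none. Apply \eqref{leib} with $\kappa(s)=H(\theta_{s's},\theta_{J'})$. The left side has level one, and $E_s\rho$ has fewer chords, so the claim follows.

(2) {\it $J$ is hidden behind a side occupied by another endpoint.} Since more than three sides are occupied, $J'$ is not hidden, and $I$ is not hidden together with $J$. Write $\theta_{J'}$ as a difference of two forms $\theta_{xa}$, with $x$ an endpoint of $J'$. Each term satisfies the condition on poles. It occupies at most three sides or falls under (1).

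(3) {\it Neither $J$ nor $J'$ is hidden.} Then $V$ has a single chord, and we may suppose that it separates $I$ from $J'$. Write $\theta_J$ as a difference of two forms $\theta_{px}$. When $x$ is not behind the chord, write $\theta_{J'}$ as a difference of two forms $\theta_{xy}$. Each term satisfies the condition on poles and occupies at most three sides.

This proves the claim. Together with (S), it gives $h_2(\eta w)=0$ for all null $\eta$.

\medskip\noindent{\it Step 3. Triangulations.} It remains to treat $\eta_Fw$. If $F$ is the fan, then $w$ is $1N$ or $N1$. Both $F$ and $w$ are fixed by the reflection, so $h_2(\eta_Fw)=0$.

Otherwise $F$ has a remote ear $z=(y_0,y_1)$, which is a letter of $w$, and $h_2(\eta_Fw)$ is antisymmetric by (S). By (E), it vanishes on $\theta_z\theta'$ when $\theta'$ has no pole at $y_0$ or $y_1$. So only triangulations $\sigma$ with ears $i,z$ can contribute, and
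$$h_2(\eta_\sigma\theta\theta')=\gamma(\sigma)\langle\theta,\theta'\rangle.$$
Here the bracket is alternating, $\langle\theta_z,\theta_{z\pm1}\rangle=\pm1$, and all other pairs of letters give zero. The class $\gamma(\sigma)$ changes sign under reflection. Note that $\langle\theta_z,r_{ty}\rangle$ is $1$ if $y\in\{y_0,y_1\}$, and $0$ otherwise.

Let $\omega=\eta_\sigma\theta_z(t_1)r_{t_2y_0}$, with $\sigma$ of length $\ell-6$. If $\kappa$ is a three-point form of weight two with no variable in $(a,p)$, then $h_2(\omega\kappa)=0$, because it is the class of a product. First take $\kappa=C(b,y_1;t_1)$. This keeps those terms of \eqref{three} in which $y_0$ is an endpoint of the ear, so
\begin{equation}\label{last}
\gamma(\sigma\su\su)=\gamma(\sigma\su\sv).
\end{equation}

Next write $\sigma=\sigma_1\sigma_2$, let $g,g'$ be the ends of the corresponding chord, and take $\kappa=C(g,g';g_1)$. By \eqref{C3}, this adds a point $y$ with the factor $r_{t_2y}-r_{t_1y}$. By (R3), it then inserts $\pm(\su-\sv)$ at that chord. On triangulations where $\{y_0,y_1\}$ is still a block, the contributions of $r_{t_1y}$ and $r_{t_2y}$ are equal and cancel.

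On the other triangulations, $y$ forms an ear with $y_0$ or $y_1$. Number these three points $1,2,3$ in order. By \eqref{pf}, the factor $r_{t_1y}$ contributes $\su$ for $y=1$ and for $y=2$. The factor $r_{t_2y}$ gives $r_{12}r_{23}\theta_{23}\theta_{12}$ for $y=1$ and $r_{12}r_{13}\theta_{13}\theta_{12}$ for $y=2$, each contributing $-\su$. The position $y=3$ contributes nothing. Hence
$$4\,\gamma\bigl(\sigma_1(\su-\sv)\sigma_2\su\bigr)=0.$$
With its reflection and \eqref{last}, this shows that $\gamma$ is constant. Since it changes sign under reflection, it is zero.

\subsection{Higher levels}
Let $k\ge3$, and assume theorem \ref{rec} in lower levels.

\medskip\noindent{\it Step 1. Reduction to words.} Apply proposition \ref{calc} in case (B). A term (c) multiplied by $\ep(g_0,g_k)$ is a product. For a term (b), with $g$ before $g'$, consider
$$\omega'\,\ep(g_0,g_{k-1})\,\ep(g,g').$$
Splitting the last factor into gaps expresses it through relations of level $<k$, so it is $\equiv0$. Splitting the middle factor instead gives $h_k(\omega'\ep(g,g'))$, with one more term if $g=g_0$. That term is $\omega'\theta_{g'}(x)\,\ep(xt_1,g_{k-1})$ with $a<x<t_1$. By (R3) it is a reciprocity relation of level $k-1$. So $h_k$ kills (b) and (c), and it remains to treat admissible terms $\eta w$.

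\medskip\noindent{\it Step 2. Two families of relations.} Let $j<j'$, let $w'=w_1w_2$ have length $k-2$, and let $\eta\,jj'w'$ be admissible. Let $g$ be the inner gap between $w_1$ and $w_2$. Assume:
\begin{itemize}
\item[$(*)$] If $w_1$ is empty, there is no $l$ with $\max w'\le l\le j$ such that $l=1$ or $(i,l)$ is a pole of $\eta$. If $w_2$ is empty, the reflected condition holds.
\end{itemize}
By (P1)--(P3), every pole of $\eta w'$ then separates $g_0$ from $g_{k-2}$, or separates two of $g,j,j'$. So multiplying $\eta w'\ep(g_0,g_{k-2})$ by $C(j',g;j)$ or by $C(g,j;j')$ gives a balanced sum; for $k=3$ we write it using \eqref{leib}. The terms with a variable of $C$ outside $(a,p)$ have level $<k$. Up to sign, the two classes are therefore
\begin{equation}\label{fam}
h_k\bigl(\eta\,(j\sha w_1)j'w_2\bigr)\qquad\text{and}\qquad h_k\bigl(\eta\,w_1j(j'\sha w_2)\bigr).
\end{equation}
By lemma \ref{null} they vanish if $\eta w'$ is null. They also vanish whenever $k\ge4$, because $\eta w'\ep(g_0,g_{k-2})$ is then null by (P1) and (R3).

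\medskip\noindent{\it Step 3. Level three.} Here $w'$ is a letter $m$. If $m>j$, then $(*)$ holds with $w_1$ empty, and \eqref{fam} concerns the two words beginning with $j$. If $m<j'$, the same is true with $w_2$ empty and the two words ending in $j'$. In either case these two words span all rearrangements of $jj'm$ modulo shuffles. With (S), this proves $h_3(\eta w)=0$ for null $\eta$.

Let $F$ have a remote ear $z$. By (S), $h_3$ kills $\eta_F(j\sha w')$ when $w'$ contains $z$ or has an ascent. These shuffles span all shuffles involving $z$. Taking $m=z$ then settles all words whose other two letters are distinct. The word $zzz$ is a shuffle, so only $nnz$ with $n\ne z$ remains. Apply (E) to $nnz'$, where $z'\ne n$ is a gap adjacent to $s$, chosen to be an ear of $F'$ if possible. The difference is $\pm nnz$ plus words already treated.

Let $F$ be the fan. The letters are $1,m,N$, and by reflection we may take $m>1$. Use \eqref{fam} with $(j,j')=(1,N)$ and $w_1$ empty. By \eqref{leib}, the only non-null part is a triple difference in $(x,y),1,N$. Its triangulation has the ear $1$, and also the ear $N$ if $m<N$. So the first part of lemma \ref{ear} kills $1Nm$, and also $1mN$. Applying (S) to $m\sha1N$ and $N\sha1m$, and to $1\sha mN$ if $m<N$, kills the other words with an ascent.

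Only the words $Nm1$ on the fan remain. They have residues at distinct triangulations, whereas all other terms of the reduction are null. So they do not occur when $\omega$ is convergent. Thus $h_3$ vanishes on convergent forms, and all of lemma \ref{ear} is now available.

\medskip\noindent{\it Step 4. Words with an ascent, for $k\ge4$.} We first show that the second class in \eqref{fam} vanishes for empty $w_1$, even without $(*)$. Let $l$ be the largest index violating $(*)$. Let $q$ be the endpoint of the gap $l$ nearer to $p$, and put $q$ at $\infty$. Write the residue of $\eta$ along $(i,l)$ as $\sum\eta'\otimes\eta''$, with $\eta'$ on $\{q,\ldots,a\}$ and $\eta''$ on $\{a,p,\ldots,q\}$. If $l=1$, take $\eta'=\eta$ and $\eta''=1$. Let $w^*$ be $w'$ with $\theta_l$ replaced by $\theta_{qa}=\theta_l+\cdots+\theta_N$.

By (P1)--(P3) and the choice of $l$, the form $\eta'jj'$ is convergent. So it defines a three-point form over $(q,a,t_1)$. The element $\eta''\theta_{qa}(t_1)w^*\ep(g_0,g_{k-1})$ is also convergent. Discarding lower levels in their product gives
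$$h_k\bigl(\tilde\eta\,j(j'\sha w^*)\bigr)=0,\qquad\tilde\eta=\sum\eta'\eta''.$$
All terms here are admissible by (R2). The words in $w^*-w'$ contain a letter greater than $l$, so they satisfy $(*)$ for $\tilde\eta$. We may therefore replace $w^*$ by $w'$. Passing to $\eta-\tilde\eta$ lowers $l$, and the claim follows by induction. By reflection, the first class in \eqref{fam} vanishes for empty $w_2$.

Call a word \emph{exceptional} if it is $jj'w'$ with $\max w'\le j<j'$. Let $w=w_1jj'w_2$ be non-exceptional, with $jj'$ its first ascent. Then $(j\sha w_1)j'w_2$ is a positive multiple of $w$ plus non-exceptional words with an earlier ascent. By induction $h_k(\eta w)=0$. An exceptional word differs from $j(j'\sha w')$ by non-exceptional words with an ascent, so it is killed too.

\medskip\noindent{\it Step 5. Non-increasing words, for $k\ge3$.} Delete a letter $j$ from such a word $w$ to get $w'$. By (S) and Steps 3 and 4, $h_k(\eta w)$ is a non-zero multiple of the class of $\eta w'C(g_0,g_{k-1};j)$. This vanishes if $\eta$ is null. It also vanishes if $\eta=\eta_F$ and $F$ has a remote ear, since we can keep that letter in $w'$.

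For the fan, $w$ begins with $N$ and ends with $1$. Let $j$ be its second letter. Then $\eta w'$ has a residue at just one triangulation, whose ears are $g_0$ and $g_{k-1}$. These are not adjacent, and $j$ is adjacent to at most one of them. Lemma \ref{ear} applies. This completes the proof of theorem \ref{rec}.\qed

\section{Explicit generators for $\FC$}

\subsection{From forms to multiple zeta values}
We return to the coordinates $0<t_1<\cdots<t_\ell=z<1$. Let $I_w(z)$ be the iterated integral from $0$ to $z$ of a word $w$ in $e_0,e_1$ beginning with $e_1$. These functions, together with $1$, are linearly independent over $\mathbb R$.

\begin{prop}\label{span}
Let $\ell\ge7$.
\begin{enumerate}
\item[(i)] Let $\omega=\kappa\,dz/z$ be convergent, with $\kappa$ a relative form over $\{0,z,1,\infty\}$ whose variables lie in $(0,z)$. Then the fibre integral of $\kappa$ is $\sum_{|w|=\ell-1}c_wI_w(z)$, with $c_w\in\Q$, plus a real combination of shorter iterated integrals. Moreover $\omega\equiv\sum c_w\,we_0$.
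\item[(ii)] The space $\cA_\ell/\cJ_\ell$ is spanned by convergent words in $e_0,e_1$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Apply the last assertion of proposition \ref{calc}, with the point $1$ placed at infinity. The term (a) is $\sum c_wwe_0$. The terms (b) are $\equiv0$ by theorem \ref{rec}, and the terms (c) are products.

The terms (b) have fibre integral zero. For non-adjacent gaps this is the symmetry of the cross-ratio, and for adjacent gaps it follows from (R3) and \eqref{C1}. The fibre integral of a term (c) is a constant times a fibre integral of the same kind in lower weight. Since proposition \ref{calc} holds in all weights, induction gives the assertion about the fibre integral.

(ii) Apply proposition \ref{calc} with $O=\{a\}$. The term (a) is zero, since $\prod_{t\in P}r_{ta}$ diverges. Modulo $\cJ_\ell$, only the terms (c) with $\omega'$ on a triangle remain. In simplicial coordinates these are $\xi\,r_{x1}$, where $\xi$ is a combination of trees on $0$ and the variables other than $x$. By convergence $x$ is not the last variable, so partial fractions give the shape required in (i).
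\end{proof}

\subsection{The pentagon equation}
Let $\psi$ be a linear form on $\cA_\ell/\cJ_\ell$, with $\ell\ge7$. It kills shuffle products of convergent words. So its values on convergent words are the coefficients of a unique Lie polynomial $\varphi(X_0,X_1)$ of degree $\ell$. By proposition \ref{span}, $\varphi$ determines $\psi$. The reflection $t\mapsto1-t$ gives $\varphi(X_0,X_1)=-\varphi(X_1,X_0)$.

Let $\fp$ be the Lie algebra of $\Mod_{0,5}$, with generators $X_{ij}=X_{ji}$ and relations $\sum_{j\ne i}X_{ij}=0$ and $[X_{ij},X_{kl}]=0$ for distinct indices. Number the points $(0,x,z,1,\infty)$ in order, and put $\delta_i=X_{i,i+1}$. As in \cite{Fu2}, we test the pentagon equation against iterated integrals on $\Mod_{0,5}$.

\begin{prop}\label{pent}
The polynomial $\varphi$ satisfies the $5$-cycle relation
\begin{equation}\label{five}
\Pi:=\sum_{i\in\Z/5}\varphi(\delta_i,\delta_{i+1})=0.
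\end{equation}
\end{prop}
\begin{proof}
Let $\fh$ be the subalgebra generated by $\delta_1,\delta_2,\delta_3$, and $\fd$ the one generated by $\delta_4,\delta_5$. Put $\mathcal U=U\fp$.

{\it Step 1. $\Pi$ lies in $\fd\,\mathcal U+\mathcal U\fh$.} The Knizhnik--Zamolodchikov equation is $dG=G\sum\delta_i\,d\log u_i$, where
$$u_1=\frac xz,\quad u_2=\frac{z-x}{z(1-x)},\quad u_3=\frac{1-z}{1-x},\quad u_4=z,\quad u_5=1-x.$$
It has a solution $G=G_2(z)\,T(x,z)$. Here $G_2$ solves the equation on the edge $x=z$ and takes values in the completion of $U\fd$. The factor $T$ solves the equation in $x$, and is asymptotic to $u_2^{\delta_2}$ as $x\to z$.

Let $\beta$ be a rational linear form of degree $\ell$ on $\mathcal U$ which kills $\fd\,\mathcal U+\mathcal U\fh$. Put $f=\beta(G)=\beta(T)$. Then
$$df=f_4\frac{dz}z+f_5\frac{dx}{x-1},\qquad f_i=\beta(T\delta_i),$$
and, since $\delta_4$ commutes with $\delta_1$ and $\delta_2$,
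$$K:=z(x-1)\partial_x\partial_zf=\beta\bigl(T(\delta_5-\delta_3)\delta_4\bigr).$$
Thus $K$ is a rational combination of powers of $-\log u_2$ times convergent iterated integrals over $(x,z)$, of total weight $\ell-2$. Represent $-\log u_2$ by $\int_0^x\theta_{z1}$. Then $K\,dx\,dz/((1-x)z)$ defines an element $\omega\in\cA_\ell$.

As $f_4$ vanishes at $x=z$, the fibre integral of $\omega$ over $z$ is $f_4(0,z)$. On the edge $x=0$ the connection form is $\delta_4e_0+\delta_3e_1$. So the longest part of $f_4(0,z)$ is $\sum_w\beta(w(\delta_4,\delta_3)\delta_4)I_w(z)$. Proposition \ref{span}(i) gives
$$\psi(\omega)=\beta\bigl(\varphi(\delta_4,\delta_3)\bigr).$$

Now represent $-\log u_2$ by $\int_z^1\theta_{0x}$ instead, which gives an element $\omega'$. The reflection $(x,z)\mapsto(1-z,1-x)$ fixes $u_2$, and exchanges $\delta_1$ with $\delta_3$ and $\delta_4$ with $\delta_5$. Hence $\psi(\omega')=\beta(\varphi(\delta_5,\delta_1))$. By theorem \ref{rec}, applied to one logarithm at a time, $\omega\equiv\omega'$. So $\beta$ kills $\varphi(\delta_3,\delta_4)+\varphi(\delta_5,\delta_1)$. The other three terms of $\Pi$ lie in $\fh$ or $\fd$, and therefore $\beta(\Pi)=0$.

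{\it Step 2. Cyclic symmetry.} Forgetting $x$ maps $\fp$ onto a free Lie algebra of rank two. This map kills $\delta_1,\delta_2$ and $\lambda=\delta_5-\delta_3$, and its kernel is free on these three elements. It is injective on $\fd$, and kills $\fh$ in degrees $\ge2$. Hence $\fd\cap\fh=0$. Take a Poincar\'e--Birkhoff--Witt basis of $\mathcal U$ with $\fd$ first and $\fh$ last. Step 1 then gives $\Pi\in\fd\oplus\fh$. Forgetting $x$ kills $\Pi$ because $\varphi$ is antisymmetric, so $\Pi\in\fh$.

By cyclic symmetry, $\Pi$ also lies in the subalgebra $\fh'$ generated by $\delta_5,\delta_1,\delta_2$. We have $[\delta_3,\delta_1]=[\delta_5,\delta_2]=[\delta_3,\delta_5]=0$. So in degrees $\ge2$, the algebra $\fh$ lies in the subalgebra generated by $\delta_1$ and the $\mathrm{ad}_\lambda^n\delta_2$. Similarly $\fh'$ lies in the one generated by $\delta_2$ and the $\mathrm{ad}_\lambda^n\delta_1$. The elements $\mathrm{ad}_\lambda^n\delta_1$ and $\mathrm{ad}_\lambda^n\delta_2$, for $n\ge0$, generate a Lie algebra freely. Hence $\Pi$ is a Lie polynomial in $\delta_1,\delta_2$. By cyclic symmetry again $\Pi\in\fd$, and so $\Pi=0$.
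\end{proof}

\subsection{The comparison with motivic multiple zeta values}
For a convergent form $\omega$ on a cell $X$, let $m(\omega)$ be the motivic period $[H^\ell(\Mod^\delta_{0,\ell+3},B),\omega,X]$. It lies in $\cH$ by (Q1) and (Q2).

The relations of $\FC$ are motivic, as observed for framed motives in \cite[Proposition 1.1]{BCS}. For the dihedral relations this is functoriality. For a product map, let $Y=\Mod^\delta_{0,T_1}\times\Mod^\delta_{0,T_2}$, with boundary $B$. Let $\pi:Y'\to Y$ be its preimage in $\overline\Mod_{0,S}$, and put $B'=Y'\setminus\Mod_{0,S}$. The pulled-back form is regular on $Y'$. The closed cells $X_\gamma$ of the product lie in $Y'$, and the boundary of their sum lies in $\pi^{-1}B$. The relation then follows from the maps of pairs
$$(Y,B)\leftarrow(Y',\pi^{-1}B)\to(Y',B')\leftarrow(Y'\cap\Mod^\gamma_{0,S},B'\cap B_\gamma)\to(\Mod^\gamma_{0,S},B_\gamma).$$

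\begin{thm}\label{main}
The map $m:\FC\to\cH$ is an isomorphism of graded algebras. The algebra $\FC$ is the polynomial algebra on the integrands of those $\zeta(n_1,\ldots,n_r)$ whose index is a Lyndon word in the alphabet $3<2$.
\end{thm}
\begin{proof}
By (Q1) and (Q2), $m$ is surjective modulo $\zeta^{\mathfrak m}(2)$. Also $m(\zeta_2)=\zeta^{\mathfrak m}(2)$, since $\cH_2$ has dimension one and the periods agree. So $m$ is surjective.

By (Q4), it is bijective in weights $\le6$. For $\ell\ge7$, propositions \ref{span} and \ref{pent} together with (Q3) give
$$\dim\cA_\ell/\cJ_\ell\le\dim\mathfrak L_\ell.$$
By (Q1), the right side is the dimension of the indecomposables of $\cH$ in weight $\ell$. So $m$ is an isomorphism on indecomposables in every weight.

By (Q1) and (Q2), the stated integrands map to a basis of the indecomposables of $\cH$. They therefore generate $\FC$. Their images are algebraically independent, because $\cH$ is a polynomial algebra. Hence $m$ is injective.
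\end{proof}

\begin{thebibliography}{BCS}
\bibitem[Al]{Al} J. Alm, \emph{The Grothendieck--Teichm\"uller Lie algebra and Brown's dihedral moduli spaces}, arXiv:1805.06684.
\bibitem[AP]{AP} J. Alm and D. Petersen, \emph{Brown's dihedral moduli space and freedom of the gravity operad}, arXiv:1509.09274.
\bibitem[Br1]{Br1} F. Brown, \emph{Multiple zeta values and periods of moduli spaces $\overline\Mod_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 371--489.
\bibitem[Br2]{Br2} F. Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. 175 (2012), 949--976.
\bibitem[BCS]{BCS} F. Brown, S. Carr and L. Schneps, \emph{The algebra of cell-zeta values}, Compos. Math. 146 (2010), 731--771; arXiv:0910.0122.
\bibitem[DG]{DG} P. Deligne and A. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005), 1--56.
\bibitem[DV]{DV} C. Dupont and B. Vallette, \emph{Brown's moduli spaces of curves and the gravity operad}, arXiv:1509.08840.
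\bibitem[Fu1]{Fu1} H. Furusho, \emph{Pentagon and hexagon equations}, Ann. of Math. 171 (2010), 545--556.
\bibitem[Fu2]{Fu2} H. Furusho, \emph{The pentagon equation and the confluence relations}, arXiv:1809.00789.
\bibitem[Go]{Go} A. Goncharov, \emph{Periods and mixed motives}, arXiv:math/0202154.
\bibitem[GM]{GM} A. Goncharov and Yu. Manin, \emph{Multiple $\zeta$-motives and moduli spaces $\overline{\mathcal M}_{0,n}$}, Compos. Math. 140 (2004), 1--14.
\bibitem[Hi]{Hi} M. Hirose, \emph{Confluence relations, Hoffman basis over $\Z_{(2)}$, and the Deligne--Drinfeld conjecture}, arXiv:2610.23719.
\bibitem[Ma]{Ma} N. Markarian, \emph{On generalized stuffle relations between cell-zeta values}, arXiv:2008.00855.
\bibitem[OA]{OA} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint (2026), github.com/openai/math.
\bibitem[ST]{ST} P. Salvatore and R. Tauraso, \emph{The operad Lie is free}, J. Pure Appl. Algebra 213 (2009), 224--230.
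\bibitem[Wi]{Wi} T. Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.
\end{thebibliography}
\end{document}
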